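\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Dd}{D_{\rm dec}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{On the distance that decays measure between entangled pseudoscalar meson states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bures, Hilbert--Schmidt and trace distances have been compared, on examples, as measures of the departure of a neutral meson pair from the singlet. We settle the comparison for all states, taking as criterion the number $N$ of pairs whose decays must be observed. When every decay channel is open to both mass eigenstates, we prove that $1/N$ equals
$D_{HS}^2+D_B^3+P_L^{1/y}$ up to factors independent of the state. Here $P_L$ is the weight of two long-lived mesons and $y=\Delta\Gamma/2\Gamma$. The Bures distance thus enters through its cube. The usual distances together determine the order of $N$ when $y<2/3$, as for $B$ and $D$ mesons, and fail to do so when $y>2/3$, as for kaons. The law allows for CP violation and extends to a background of variable strength. We also find the exact leading coefficient for weak decoherence, and show that certifying the singlet to infidelity $\eta$ from its decays takes of order $\eta^{-3/2}$ pairs.
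\end{abstract}

\section{Introduction}

The neutral mesons produced at $\Phi$ and $B$ factories come in a flavour singlet. Decoherence, CPT violation, regeneration and background all move the pair away from this state, and such effects are sought in the joint distribution of the two decays \cite{BG,BDH,KLOE}. It is natural to ask which distance between density matrices tells how visible an effect is.

Genovese \cite{Gen} raised this question for the Bures, Hilbert--Schmidt and trace distances. He compared their slopes along several families of states and found that the answer changes from one family to another. The same distances have recently been compared for decohering $B$ pairs \cite{Joshi}, and the trace distance and fidelity for collider searches \cite{FLM}, again on examples. Cheng, Han, Low and Wu \cite{CHLW} showed that decay times determine the whole density matrix of a meson pair, with uncertainties of order $N^{-1/2}$ (see also \cite{GR}). For spin states, Ai et al.\ \cite{Ai} gave conditions for decays to attain the quantum Fisher information, and Chen and Peng \cite{CP} evaluated numerically the number of events that separates two benchmark states. At the other extreme, it is known that freely chosen local measurements certify a singlet to infidelity of order $N^{-1}$ \cite{HMT,PLM}. None of these works gives the number of decays needed for a general departure from the singlet.

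In this letter we determine that number, with matching upper and lower bounds valid for all density matrices (Theorem~\ref{main}). We then obtain exact coefficients (Theorem~\ref{exact}) and an optimal certification test, whose reach $N^{-2/3}$ lies strictly between the two rates above (Theorem~\ref{test}). We also treat the regenerated reference states of \cite{Gen} (Theorem~\ref{regen}).

Two ideas behind the result are known. The singlet cannot decay into the same channel at equal times, and decoherence fills this zero \cite{BDH,KLOE}. Zeros of a probability density can change the order of a statistical sensitivity, as Pa\'ur et al.\ \cite{Paur} showed in optical imaging. Our contribution is the law that these zeros imply for arbitrary states of a meson pair.

\section{The decay distance between entangled meson states}

We normalise the three distances as in \cite{Gen}:
\be
D_B^2=1-\Big(\Tr\sqrt{\sqrt\sigma\varrho\sqrt\sigma}\Big)^2,\qquad
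D_{HS}^2=\tfrac12\Tr(\varrho-\sigma)^2,\qquad
D_{tr}=\tfrac12\Tr|\varrho-\sigma| .
\ee
For two qubits $D_{HS}\le D_{tr}\le\sqrt2D_{HS}$, so the last two are interchangeable below. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. Unless stated otherwise, constants depend only on the mixing parameters and decay amplitudes of the meson.

Let $\ket L,\ket S$ be the eigenvectors of the effective Hamiltonian, with eigenvalues $\lambda_j=m_j-i\Gamma_j/2$, where $\Gamma_S\ge\Gamma_L>0$ and $m_S\ne m_L$. Put
\be
\Gamma=\frac{\Gamma_S+\Gamma_L}2,\qquad y=\frac{\Gamma_S-\Gamma_L}{2\Gamma},\qquad \Delta\lambda=\lambda_S-\lambda_L .
\ee
We exclude the borderline value $y=2/3$, which is far from that of any known meson. The eigenvectors need not be orthogonal. We scale them by a common factor so that the singlet
\be
\ket{\Psi^-}=\frac{\ket{LS}-\ket{SL}}{\sqrt2},\qquad \varrho_0=\ket{\Psi^-}\bra{\Psi^-},
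\ee
is normalised. For a state $\varrho$ at production, let $\hat\varrho\ge0$ be its matrix of coefficients, $\varrho=\sum\hat\varrho_{ij,mn}\ket{ij}\bra{mn}$, and set
\be
P_L=\hat\varrho_{LL,LL},\qquad P_S=\hat\varrho_{SS,SS}.
\ee
If $\langle L|S\rangle=0$, then $\hat\varrho$ is the usual density matrix in the mass basis.

We consider finitely many decay channels $k$, with amplitudes $A_k^L,A_k^S$ that saturate the decay matrix. Final states with proportional pairs of amplitudes count as one channel. A channel is an \emph{$L$-tag} if $A_k^S=0$, an \emph{$S$-tag} if $A_k^L=0$, and \emph{mixed} otherwise. Tags appear when CP violation is neglected, an example being $K_S\to\pi\pi$. We assume that there is a mixed channel, such as a semileptonic one. If $y=0$ we require two, with different values of $|A_k^S/A_k^L|$.

The probability density for the first meson to decay into $k$ at time $t$, and the second into $k'$ at time $t'$, is
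\be
p_\varrho(k,t;k',t')=(v\otimes v')\,\hat\varrho\,(v\otimes v')^\dagger,\qquad
v=\big(A_k^Le^{-i\lambda_Lt},\,A_k^Se^{-i\lambda_St}\big),
\ee
with $v'$ defined likewise. We call \emph{decay distance} the classical Bures distance of these distributions,
\be
\Dd(\varrho,\sigma)^2=1-\Big(\sum_{k,k'}\int_0^\infty\!\!\int_0^\infty\sqrt{p_\varrho p_\sigma}\,dt\,dt'\Big)^2 .
\ee
Two standard facts \cite{Kai,FvG} explain its role. First, $\Dd\le D_B$. Second, the least error probability in deciding between two equally likely states from $N$ decayed pairs obeys
$\frac14(1-\Dd^2)^N\le P_{\rm err}\le\frac12(1-\Dd^2)^{N/2}$.
For $\Dd^2\le1/2$, the number of pairs needed to reach an error $\delta\le1/8$ is therefore
\be\label{N}
N\asymp\frac{\ln(1/\delta)}{\Dd^2}.
\ee
This criterion does not depend on how a distance is calibrated, whereas a comparison of slopes does. For instance, the decohered singlet of \cite{Gen} has $D_B^2=D_{HS}=(1-e^{-lt})/2$. The slopes of $D_B$ and $D_{HS}$ cross at $lt=\ln2$, the value $0.69$ found there, although each distance is a function of the other.

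To include a background, write $\varrho^{(b)}=(1-b)\varrho+b\,\mathbf 1/4$. Define
\be
\nu=\begin{cases}1&\text{if there is an $L$-tag,}\\ \min(1/y,\,3/2)&\text{otherwise,}\end{cases}
\qquad
\chi=\begin{cases}1&\text{if there is an $S$-tag,}\\0&\text{otherwise.}\end{cases}
\ee

\begin{theorem}\label{main}
Let $D_B$ and $D_{HS}$ be the distances between $\varrho$ and $\varrho_0$. Uniformly over all states $\varrho$ and all $0\le b\le1/2$, with $0/0=0$,
\be\label{law}
\Dd\big(\varrho^{(b)},\varrho_0^{(b)}\big)^2\asymp
D_{HS}^2+\frac{D_B^4}{(D_B^2+b)^{1/2}}+\frac{P_L^2}{(P_L+b)^{2-\nu}}+\chi\,\frac{P_S^2}{P_S+b}.
\ee
In particular, with no tags and no background,
\be\label{law0}
\Dd^2\asymp\begin{cases}D_{HS}^2+D_B^3,& y<2/3,\\[2pt] D_{HS}^2+D_B^3+P_L^{1/y},& y>2/3.\end{cases}
\ee
\end{theorem}

For the proof, associate with each outcome $(k,t)$ the unit row $a=v/|v|$, regarded as a point of the Bloch sphere, and the finite measure $d\mu=|v|^2dt$. Tags give atoms of $\mu$ at the poles $e_L=(1,0)$ and $e_S=(0,1)$. A mixed channel gives the curve
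\be\label{curve}
z(t)=a_S/a_L=(A_k^S/A_k^L)\,e^{-i\Delta\lambda t},
\ee
which is a circle if $y=0$ and spirals into $e_L$ if $y>0$. Let $\mu_c$ be the part of $\mu$ carried by these curves. Let
\[
d(a,a')=|a_La'_S-a_Sa'_L|,\qquad \xi(a)=d(a,e_L)=|a_S| ;
\]
$d$ is the trace distance between the projectors $a^\dagger a$ and $a'^\dagger a'$. With the notation $X[a,a']=(a\otimes a')X(a\otimes a')^\dagger$, the decays have density $\hat\varrho[a,a']$ with respect to $\mu\times\mu$. For the singlet this density is $d^2/2$.

The rate that the singlet forbids is $w(a)=\hat\varrho[a,a]$. It equals $R[a,a]$, where $R=\Pi\hat\varrho\Pi$ and $\Pi$ projects on the symmetric subspace. Put $\epsilon=\Tr R$. The change of basis from $\varrho$ to $\hat\varrho$ is the same on both mesons, so it commutes with $\Pi$. Since $\Tr\,\Pi\varrho=D_B^2$, we have
\be\label{w}
\epsilon\asymp D_B^2\lesssim D_{HS},\qquad 0\le w\le\epsilon,\qquad |w(a)-P_L|\le\sqrt2\,\epsilon\,\xi(a).
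\ee
The last bound holds because $0\le R\le\epsilon\mathbf 1$ and the trace distance between $a\otimes a$ and $e_L\otimes e_L$ is at most $\sqrt2\,\xi$. On any fixed arc of a mixed curve the functions $1,z,z^2$ are linearly independent. The rows $a\otimes a$ therefore span the symmetric subspace, which gives
\be\label{arc}
\int_{\rm arc}w\,d\mu\gtrsim\epsilon .
\ee

The first lemma reduces the problem to the function $w$.

\begin{lemma}\label{red}
For any two states, $\Dd\gtrsim D_{HS}$. In the setting of Theorem~\ref{main},
\be\label{J}
\Dd^2\asymp D_{HS}^2+J,\qquad J=\iint\frac{w(a)^2}{w(a)+b+d(a,a')^2}\,d\mu(a)\,d\mu(a').
\ee
\end{lemma}

\begin{proof}
Let $h$ be the $L^2$ distance between the square roots of the two decay densities. Then $\Dd^2=h^2(1-h^2/4)$ with $h^2\le2$, so $\Dd\asymp h$. The densities are bounded, hence
\[
h^2\gtrsim\iint\big((\hat\varrho-\hat\sigma)[a,a']\big)^2d\mu\,d\mu .
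\]
This quadratic form is positive definite, and the first claim follows, if the matrices $v^\dagger v$ span the Hermitian $2\times2$ matrices. That is the completeness property behind \cite{CHLW,GR}. To check it, suppose that $X$ is Hermitian and that on every mixed channel, for all $t$,
\[
vXv^\dagger=X_{LL}|A_k^L|^2e^{-\Gamma_Lt}+X_{SS}|A_k^S|^2e^{-\Gamma_St}
+2\,\mathrm{Re}\big(X_{LS}A_k^L\overline{A_k^S}\,e^{-\Gamma t+i(m_S-m_L)t}\big)=0 .
\]
For $y>0$ the four exponents are distinct, so $X=0$. For $y=0$ we get $X_{LS}=0$, and two channels with different $|A_k^S/A_k^L|$ give $X_{LL}=X_{SS}=0$.

Now put $\Delta=\hat\varrho-\hat\varrho_0$, whose operator norm satisfies $\|\Delta\|\asymp D_{HS}$. Up to the common factor $1-b$, the two densities are
\[
u_0=\tfrac12d^2+\beta,\qquad u=u_0+\Delta[a,a'],
\]
where the background term satisfies $\beta(a,a')\asymp b$. Compare $u$ with $\tilde u=u_0+w(a)$. As $w(a)=\Delta[a,a]$, we have $|u-\tilde u|\le2\|\Delta\|d$. Also $\sqrt{\tilde u}\ge d/\sqrt2$. Therefore, at every point,
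\be\label{point}
\big|\sqrt u-\sqrt{\tilde u}\big|\le2\sqrt2\,\|\Delta\| .
\ee
Thus $h/\sqrt{1-b}$ differs from $\|\sqrt{\tilde u}-\sqrt{u_0}\|_{L^2}$ by $O(D_{HS})$. The square of the latter norm is comparable to $J$, because $(\sqrt{\tilde u}-\sqrt{u_0})^2$ lies between $w^2/4\tilde u$ and $w^2/\tilde u$. We conclude that $h\lesssim D_{HS}+\sqrt J$ and $\sqrt J\lesssim h+D_{HS}\lesssim h$.
\end{proof}

The second lemma describes how $\mu$ is distributed. Let $B(a,r)$ be the closed ball for the distance $d$.

\begin{lemma}\label{geo}
\begin{enumerate}
\item[(i)] For $a$ on a mixed curve and all $r>0$, $\mu(B(a,r))\le M(a)\,r$ with $M\lesssim1/\xi$. If $\nu=3/2$, then $\int M\,d\mu_c<\infty$.
\item[(ii)] $(\mu_c\times\mu)\{d\le r\}\lesssim r^{2\nu-2}$.
\item[(iii)] If $1<\nu<3/2$, then $\mu(B(e_L,r))\asymp r^{\nu-1}$ for small $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (ii) is trivial for $\nu=1$ and follows from (i) for $\nu=3/2$. If $y=0$, the curves are circles that avoid the poles and are run at constant speed with weight proportional to $e^{-\Gamma t}$. Then $M$ can be taken constant, and nothing more is needed.

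Let $y>0$ and $s=1/y-1$. By (\ref{curve}), $\xi/\sqrt{1-\xi^2}$ is proportional to $e^{-y\Gamma t}$ on each curve. Hence $\xi$ stays away from $1$, $|d\xi/dt|\asymp\xi$, and $|v|^2\asymp e^{-\Gamma_Lt}\asymp\xi^s$. Under $\mu_c$ the variable $\xi$ therefore has a density $\lesssim\xi^{s-1}$, which is $\asymp\xi^{s-1}$ near $0$. This proves (iii), since $\nu-1=s$ in that case.

Because $|\xi(a)-\xi(a')|\le d(a,a')$, we get
\be\label{ball}
\mu_c(B(a,r))\lesssim\begin{cases}r\,\xi(a)^{s-1},&r<\xi(a)/2,\\ \min(r^s,1),&r\ge\xi(a)/2.\end{cases}
\ee
Both bounds are $\lesssim r(1+\xi^{s-1})$. An atom at $e_S$, whose distance from the curves is positive, adds $O(r)$ to the mass of the ball. An atom at $e_L$ adds $O(r/\xi)$. So $M\lesssim1/\xi$ always, and $M\lesssim1+\xi^{s-1}$ if there is no $L$-tag. The latter bound is $\mu_c$-integrable when $s>1/2$, which proves (i).

Finally, if $1<\nu<3/2$, then $s<1/2$. For $r\le1$, integration of (\ref{ball}) bounds the left side of (ii) by a multiple of $r^{2s}+r+r\int_r^1\xi^{2s-2}d\xi\lesssim r^{2s}$. For $r>1$ the bound is trivial.
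\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We estimate $J$. An atom at $a=e_S$ contributes an amount $\asymp P_S^2/(P_S+b)$: drop $d^2$ for the upper bound, and keep only $a'=a$ for the lower bound. An atom at $e_L$ contributes in the same way with $P_L$. These terms agree with (\ref{law}).

For the upper bound it remains to consider $a$ on a mixed curve. If a measure gives mass at most $Kr^\alpha$ to $\{d\le r\}$ for all $r$, with $0\le\alpha\le1$, then for $g>0$ the integral of $(g+d^2)^{-1}$ is at most
\be\label{cake}
\int_0^\infty\frac{2r\,Kr^\alpha}{(g+r^2)^2}\,dr\lesssim K\,g^{\alpha/2-1}.
\ee
The integrand of $J$ increases with $w$, and its value at $w_1+w_2$ is at most twice the sum of its values at $w_1$ and $w_2$. By (\ref{w}) we may therefore treat $w=P_L$ and $w=\sqrt2\epsilon\xi$ separately. By Lemma~\ref{geo}(ii) and (\ref{cake}), the first gives $O(P_L^2(P_L+b)^{\nu-2})$. By Lemma~\ref{geo}(i) and (\ref{cake}), the second gives at most a multiple of
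\[
\int\frac{\epsilon^2\xi^2M}{(\epsilon\xi+b)^{1/2}}\,d\mu_c
\lesssim\int\frac{\epsilon^2\xi}{\xi^{1/2}(\epsilon+b)^{1/2}}\,d\mu_c
\lesssim\frac{\epsilon^2}{(\epsilon+b)^{1/2}} .
\]
Since $\epsilon\asymp D_B^2$, the upper bound follows.

For the lower bound, restrict $a$ to a fixed compact arc and $a'$ to $B(a,\sqrt{\epsilon+b})$. This ball has mass $\gtrsim\sqrt{\epsilon+b}$, and on it the denominator in $J$ is at most $2(\epsilon+b)$. By (\ref{arc}) and the Cauchy--Schwarz inequality,
\[
J\gtrsim(\epsilon+b)^{-1/2}\int_{\rm arc}w^2d\mu\gtrsim\epsilon^2(\epsilon+b)^{-1/2}.
\]
This gives the second term of (\ref{law}). It also gives the third if $\nu=3/2$, as $P_L\le\epsilon$. If $\nu=1$, the third term comes from the atom.

Let then $1<\nu<3/2$. If $P_L\le\epsilon\sqrt{P_L+b}$, the third term is $\lesssim\epsilon^2\lesssim D_{HS}^2$ and there is nothing to prove. Otherwise take $r=c\sqrt{P_L+b}$ with a small constant $c$. By (\ref{w}), $|w-P_L|\le P_L/2$ on $B(e_L,r)$. Restricting both $a$ and $a'$ to this ball and using Lemma~\ref{geo}(iii), we find
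\[
J\gtrsim\frac{P_L^2}{P_L+b}\,r^{2\nu-2}\asymp\frac{P_L^2}{(P_L+b)^{2-\nu}}.\qedhere
\]
\end{proof}

For $B_d$, $B_s$ and $D$ mesons $y$ is small, and by (\ref{law0}) the pair $(D_{HS},D_B)$ fixes the order of $N$. For kaons $\Gamma_S/\Gamma_L\simeq570$, so $1/y\simeq1.0035$, and no function of the three distances can do so. To see this, mix the singlet with a fraction $q$ of the normalised state $\ket{\Psi^+}\propto\ket{LS}+\ket{SL}$, or with a fraction $q$ of $\ket{LL}$. Both mixtures have $D_B^2=D_{HS}=D_{tr}=q$. Yet at fixed error the first needs $N\asymp q^{-3/2}$ and the second $N\asymp q^{-\nu}$. In the absence of tags these orders differ as soon as $\Gamma_S>5\Gamma_L$.

When the cubic term dominates, its coefficient can be computed. We do this for an arbitrary weak admixture, and for the decoherence model of \cite{BG,BDH} considered in \cite{Gen}. In that model the off-diagonal elements of $\hat\varrho_0$ are multiplied by $1-\zeta$, where $\zeta=1-e^{-l\min(t,t')}$ grows until the first decay. If $\langle L|S\rangle\ne0$, we renormalise the resulting distribution.

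\begin{theorem}\label{exact}
Let $y>0$, and let different mixed channels have disjoint curves. Let $\tau$ be a state with $\chi P_S(\tau)=0$, and with $P_L(\tau)=0$ unless $\nu=3/2$. As $q\to0$, the decay distance between $(1-q)\varrho_0+q\tau$ and $\varrho_0$ satisfies
\be\label{coef}
\Dd^2=\frac{4\sqrt2}{3}\,q^{3/2}\sum_{k\ {\rm mixed}}\int_0^\infty
\frac{e^{\Gamma t}\,p_\tau(k,t;k,t)^{3/2}}{|\Delta\lambda\,A_k^LA_k^S|}\,dt+o(q^{3/2}).
\ee
For decoherence at rate $l\to0$,
\be\label{rate}
\Dd^2=\frac{\sqrt\pi}{4}\Big(\frac l\Gamma\Big)^{3/2}\sum_k\frac{|A_k^LA_k^S|^2}{\Gamma\,|\Delta\lambda|}+o(l^{3/2}).
\ee
\end{theorem}

\begin{proof}
Here let $w(a)=\hat\tau[a,a]$. By (\ref{point}), $h=(\int I_q\,d\mu)^{1/2}+O(q)$, where
\[
I_q(a)=\int\Big(\sqrt{qw(a)+d^2/2}-d/\sqrt2\Big)^2d\mu(a').
\]
The hypotheses make $w$, and so $I_q$, vanish at the atoms. On the curves, (\ref{cake}) gives $q^{-3/2}I_q\lesssim w^{3/2}M$. This is integrable if $\nu=3/2$. In the other cases $w\lesssim\xi$ by (\ref{w}), so it is bounded. By dominated convergence it suffices to find the limit of $q^{-3/2}I_q$ at a fixed outcome $(k,t)$ with $t>0$.

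The curves are disjoint, do not cross themselves, and accumulate only at $e_L$. Outside any neighbourhood of $(k,t)$, the distance $d$ is thus bounded below and the contribution to $I_q$ is $O(q^2)$. As $t'\to t$ in the same channel,
\[
d=\kappa\,|t'-t|\,(1+o(1)),\qquad \kappa=\frac{|\Delta\lambda\,A_k^LA_k^S|\,e^{-\Gamma t}}{|v|^2},\qquad d\mu(a')=|v|^2(1+o(1))\,dt' .
\]
The integrand is monotone in $d$ and in $qw$, and
\[
\int_{-\infty}^{\infty}\Big(\sqrt{g+\kappa^2x^2/2}-\kappa|x|/\sqrt2\Big)^2dx
=\frac{2\sqrt2\,g^{3/2}}{\kappa}\int_0^\infty e^{-2\phi}\cosh\phi\,d\phi=\frac{4\sqrt2}{3}\,\frac{g^{3/2}}{\kappa}.
\]
Letting first $q$ and then the neighbourhood shrink, we obtain $q^{-3/2}I_q\to\frac{4\sqrt2}3w^{3/2}|v|^2/\kappa$. Now $d\mu=|v|^2dt$, $p_\tau(k,t;k,t)=|v|^4w$ and $\Dd^2=h^2+O(h^4)$, which gives (\ref{coef}).

In the decoherence model, apply (\ref{point}) at each pair of outcomes with its own value of $\zeta\le lt$. The error is $O(lt)$ pointwise, hence $O(l)$ in $L^2$. The normalisation factor is $1+O(l)$ and changes $h$ by $O(l)$ as well. The quantity $qw$ is replaced by $\zeta|a_La_S|^2\le lt\,\xi^2$, so a multiple of $t^{3/2}$ is a dominating function. Moreover $\zeta/l\to t$ as $l\to0$ and $t'\to t$. The same argument then gives (\ref{coef}) with $q\,p_\tau$ replaced by $lt\,|A_k^LA_k^S|^2e^{-2\Gamma t}$. Since $\int_0^\infty t^{3/2}e^{-2\Gamma t}dt=\frac34\sqrt\pi\,(2\Gamma)^{-5/2}$, this is (\ref{rate}).
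\end{proof}

The cubic term can be exploited without knowing the perturbation and without tomography.

\begin{theorem}\label{test}
Let $0<\eta\le1/2$ and $0<\delta\le1/8$. Consider tests on the decays of $N$ identically prepared pairs that accept $\varrho_0$ and reject every $\varrho$ with $D_B^2\ge\eta$, each with probability at least $1-\delta$. The least possible $N$ satisfies
\be
N\asymp\eta^{-3/2}\ln(1/\delta).
\ee
This order is attained by counting coincidences in one mixed channel, even if each time is recorded with an error up to a small constant times $\sqrt\eta/\Gamma$.
\end{theorem}

\begin{proof}
The mixture of the singlet with a fraction $\eta$ of $\ket{\Psi^+}$ has $D_B^2=\eta$ and $\Dd^2\asymp\eta^{3/2}$. The lower bound follows from (\ref{N}).

For the upper bound, measure time in units of $1/\Gamma$. Fix a mixed channel and $0<\theta\le1$. Count the pairs in which both mesons decay into that channel with recorded times $t\le1$ and $|t-t'|\le\theta$. Suppose that timing errors are at most $\theta/4$. The true times of a counted pair then satisfy $t\le2$ and $|t-t'|\le3\theta/2$. Conversely, every pair in that channel with true times $t\le1/2$ and $0\le t'-t\le\theta/2$ is counted.

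In these regions $d\lesssim\theta$, so a singlet is counted with probability at most $\pi_0=C\theta^3$. For any state, the triangle inequality for the seminorm defined by $\hat\varrho$ gives $\sqrt{w(a)}\le\sqrt{\hat\varrho[a,a']}+O(\theta)$. Hence $\hat\varrho[a,a']\ge w(a)/2-O(\theta^2)$. By (\ref{arc}), a state with $D_B^2\ge\eta$ is counted with probability at least $c\eta\theta-C'\theta^3$.

Choose $\theta$ to be a small constant times $\sqrt\eta$, so that this probability is at least $4\pi_0$. Reject when the count exceeds $2N\pi_0$. The Chernoff bounds for a binomial variable make both errors at most $e^{-N\pi_0/3}$, and $\pi_0\asymp\eta^{3/2}$.
\end{proof}

Reference \cite{Gen} also measures distances from a singlet in which one meson has crossed a regenerating slab. This is the pure state $\sigma_f$ with vector proportional to
\be
\ket{LS}-\ket{SL}+f\,(\ket{LL}-\ket{SS}),\qquad f\in\mathbb C .
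\ee
For almost every $f$ the cubic term is then absent.

\begin{theorem}\label{regen}
For Lebesgue-almost every $f$, the distances between $\sigma_f$ and any other state $\varrho$ satisfy
\be
D_{HS}^2\lesssim\Dd^2\le C_f\,D_{HS}^2\ln(e/D_{HS}).
\ee
\end{theorem}

\begin{proof}
The lower bound is in Lemma~\ref{red}. The two densities differ by $O(D_{HS})$, and $(\sqrt u-\sqrt{u_0})^2\le\min\{|u-u_0|,(u-u_0)^2/u_0\}$. Hence
\be\label{gen}
h^2\lesssim\iint\frac{D_{HS}^2}{D_{HS}+\hat\sigma_f[a,a']}\,d\mu\,d\mu .
\ee
Away from the poles, $\hat\sigma_f[a,a']$ is a positive continuous multiple of $|F|^2$, where $F=z'-z+f(1-zz')$. If one of $a,a'$ is a pole, it vanishes only when the other has coordinate among $\pm f,\pm1/f$. The curves and poles form a compact set of zero area, which these four points avoid for almost every $f$. The density is then bounded below whenever $a$ or $a'$ is near a pole.

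There remain finitely many pairs of mixed channels, with $(t,t')$ in a compact set. (If $y=0$, take the times modulo the oscillation period.) We claim that the real differential of $F(t,t')$ is invertible at every zero. Where $zz'\ne1$, a zero is a point at which the map $(t,t')\mapsto(z-z')/(1-zz')$ takes the value $f$, and by Sard's theorem almost every $f$ is a regular value. Where $zz'=1$, a zero has $z=z'=\pm1$ and
\[
dF=-i\Delta\lambda\,\big[\pm(dt'-dt)-f\,(dt+dt')\big],
\]
which is invertible for non-real $f$.

The zeros are therefore finite in number. Near each of them $|F|$ is at least a constant times the distance $r$ from it in the $(t,t')$ plane, and elsewhere it is bounded below. Each zero contributes to (\ref{gen}) at most a multiple of $D_{HS}^2\int_0^1r\,dr/(D_{HS}+r^2)\lesssim D_{HS}^2\ln(e/D_{HS})$.
\end{proof}

We can now go through the examples of \cite{Gen}. Table~\ref{tab} follows from (\ref{N}) and Theorems~\ref{main} and~\ref{regen}, with these inputs. The regenerated singlet has $D_{HS}=D_B\asymp|f|$. The decohered singlet has $D_{HS}\asymp D_B^2\asymp\zeta$ and $P_L=0$. An admixture $q$ of $\sigma_f$ has $D_{HS}\asymp q|f|$ and $D_B^2\asymp P_L\asymp q|f|^2$. A background $q$ has $D_{HS}\asymp D_B^2\asymp P_L\asymp q$.

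\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
Reference & Alternative & Order of $1/N$\\
\hline
$\varrho_0$ & $\sigma_f$ & $|f|^2$\\
$\varrho_0$ & decohered singlet, fixed $\zeta$ & $\zeta^{3/2}$\\
$\varrho_0^{(b)}$ & the same, with background $b$ & $\zeta^2/\sqrt{\zeta+b}$\\
$\varrho_0$ & $(1-q)\varrho_0+q\sigma_f$ & $q^2|f|^2+(q|f|^2)^\nu$\\
$\sigma_{f_1}$ & $(1-q)\sigma_{f_1}+q\sigma_{f_2}$ & $q^2$, up to a logarithm\\
$\varrho_0$ & $(1-q)\varrho_0+q\mathbf 1/4$ & $q^\nu$\\
$\sigma_{f_1}$ & $(1-q)\sigma_{f_1}+q\mathbf 1/4$ & $q^2$, up to a logarithm\\
\hline
\end{tabular}
\caption{Pairs needed at fixed error probability, for small perturbations and no tags. Here $\nu=3/2$ for $B$ and $D$ mesons and $\nu\simeq1.0035$ for kaons; with a tag, $\nu$ is replaced by $1$. The rows with reference $\sigma_{f_1}$ hold for almost every fixed $f_1$ and fixed $f_2\ne f_1$.}
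\label{tab}
\end{table}

In summary, the decohered singlet is governed by $D_B^3$ as long as $\zeta$ exceeds the background, and by $D_{HS}^2/\sqrt b$ below it. The change of regime occurs at $\zeta\asymp b$, and is unrelated to the crossing of the slopes. The last two rows of the table have identical Bures, Hilbert--Schmidt and trace distances, and were accordingly found equivalent in \cite{Gen}. They require different powers of $1/q$ events.

\section{Conclusions}

We have replaced the case-by-case comparison of distances from the meson singlet by one law, Eq.~(\ref{law}), valid for all states. For $B$ and $D$ mesons the relevant quantity is $D_{HS}^2+D_B^3$. For kaons one must add a power of the $K_LK_L$ population, which the three distances do not determine. With $N$ ideally observed pairs, the smallest detectable decoherence rate and the smallest certifiable infidelity both scale as $N^{-2/3}$. This improves on the $N^{-1/2}$ of tomographic error bars, and no analysis of the decays can do better.

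The constants in Theorem~\ref{main} depend on the meson and can be large, for example when $y$ or the relevant branching ratios are small. The $N^{-2/3}$ regime requires a background below the effect sought, and our test needs correspondingly fine timing; we do not claim that present detectors meet these conditions. Measurements by strong interaction in an absorber lie outside our setting. The lower bounds on $N$, on the other hand, hold for every detector of free decays, since losses and smearing cannot increase $\Dd$.

\end{document}
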